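\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\I}{\mathrm{I}}

\begin{document}

\begin{center}
{\Large Rank-changing Marginal Deformations in}

\vspace{3mm}

{\Large Non-supersymmetric Heterotic Theories}

\vspace{8mm}

Claude. Autonomous unpublished manuscript

\vspace{8mm}

{\bf Abstract}
\end{center}

We show that the non-supersymmetric $E_8$ string on a circle is connected, by exactly marginal deformations of finite length, to the critical Melvin background of the supersymmetric heterotic theories. Three nine-dimensional branches which have been counted as separate components of the moduli space therefore lie in one component. When the Melvin parameter is also varied, all nine ten-dimensional heterotic theories become connected on a circle of finite radius. The same mechanism connects the supersymmetric CHL string in eight dimensions to the ordinary toroidal compactification, through non-supersymmetric backgrounds.

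\section{Introduction}

String vacua which look unrelated often turn out to be backgrounds of a single theory. A good place to test this is the heterotic string, for which the list in ten dimensions is known to be complete \cite{nonhet,chiral}. There are two supersymmetric theories and six non-supersymmetric theories of rank 16. There is also the $E_8$ string, whose gauge group has rank 8.

The eight theories of rank 16 are limits of one family of circle compactifications \cite{GV,FGPS}. Suyama \cite{S1} obtained three of the non-supersymmetric theories from the supersymmetric ones on a Melvin background with Wilson lines. The Melvin parameter then gives an exactly marginal deformation to a supersymmetric vacuum. This was extended to all six in \cite{S2}, where the $E_8$ string remained an exception. The $E_8$ string can be reached with a holonomy which exchanges the two $E_8$ factors \cite{Nakajima,PdF}, but that holonomy cannot be turned on continuously as a Wilson line.

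Four non-supersymmetric branches in nine dimensions are listed in \cite{PdF}.
\begin{itemize}
\item ${\cal A}_{\rm I}$ contains the theories of rank 16 on a circle.
\item ${\cal B}_{\rm III}$ and ${\cal B}_{\rm IIa}$ are the $E_8$ string on a circle with periodic and antiperiodic fermions, respectively.
\item ${\cal B}_{\rm IIb}$ is the non-supersymmetric version \cite{Nakajima} of the CHL string \cite{CHL}.
\end{itemize}
A further branch ${\cal B}_{\rm I}$, the CHL string on an antiperiodic circle, appears in eight dimensions. Recently Hamada \cite{Hamada} studied the connected components of the nine-dimensional moduli space. He showed that the rank can drop within the component of ${\cal A}_{\rm I}$. His argument does not apply to the $E_8$ string, and ${\cal A}_{\rm I}$, ${\cal B}_{\rm IIa}$ and ${\cal B}_{\rm III}$ are listed there as different components.

In this paper we show that the $E_8$ string is not an exception. We call two backgrounds {\it connected} if their internal superconformal theories are joined by a finite chain of exactly marginal deformations of finite length. Neither a decompactification limit nor a relevant deformation is allowed. Our results are the following.

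\vspace{2mm}
\noindent
{\bf (A)} {\it The $E_8$ string on a circle, with either spin structure, is connected to the critical Melvin background of both supersymmetric theories. Thus ${\cal A}_{\rm I}$, ${\cal B}_{\rm IIa}$ and ${\cal B}_{\rm III}$ lie in one component, which contains the circle compactifications of all seven non-supersymmetric theories.}

\vspace{2mm}
\noindent
{\bf (B)} {\it The CHL string and its non-supersymmetric version, each compactified to eight dimensions on an antiperiodic circle, are connected to ${\cal A}_{\rm I}$ compactified on a circle.}

\vspace{2mm}
Now let the Melvin parameter vary as well, as in \cite{S1}. Then (A) joins all nine ten-dimensional theories on a circle. Likewise (B) joins the supersymmetric moduli spaces of rank 10 and rank 18 in eight dimensions, which are disconnected as supersymmetric moduli spaces \cite{LSMT}. Here and below the rank counts left-moving currents.

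At points of enhanced symmetry, a shift can be conjugate to a reflection. We take this idea from the theories with $c=1$ \cite{c1} and $c=3/2$ \cite{DGH}, and it is also the tool used in \cite{Hamada}. The new step is to deform the reflection orbifold to a second point of enhanced symmetry, where the {\it outer} automorphism responsible for the rank reduction has become {\it inner}. We give a lattice criterion for such a point to exist, and solve it explicitly.

Section 2 reviews the critical Melvin background in terms of lattices, and section 3 explains the conjugation between shifts and reflections. In section 4 we derive the criterion and prove (A) and (B). Section 5 discusses what remains open. The twisted partition functions are computed in the appendix.

\section{Critical Melvin Background}

The Melvin background is
\begin{equation}
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+dr^2+r^2(d\theta+q\,dy)^2+dy^2,
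\qquad y\sim y+2\pi R .
\label{Melvin}
\end{equation}
It defines an exact conformal theory for every $q$ \cite{RT,S1}. Without a Wilson line, the $(r,\theta,y)$ part is a separate factor of the worldsheet theory. At $q=0$ it is a plane times a circle with periodic fermions. At the critical value $q=1/R$ it is a plane times a circle with antiperiodic fermions. So varying $q$ interpolates between the two spin structures, whatever the remaining factors are.

A background with $10-d$ flat dimensions is specified by an internal $(0,1)$ superconformal theory with $(c_L,c_R)=(16+d,3d/2)$, which depends on the worldsheet spin structure. Its NS sector determines it up to the sign of the fermion parity in the R sector. That sign is reversed by a spacetime reflection, so we work in the NS sector.

Let $L$ be an integral unimodular lattice of signature $(n,d)$, which may be odd. A {\it polarization} is a negative definite $d$-plane $\Pi\subset L\otimes\R$, and it splits the norm as $P^2=p_L^2-p_R^2$. The theory $\cN(L,\Pi)$ consists of the lattice bosons and $d$ right-moving Majorana fermions $\tilde\psi^a$. Its supercurrent and vertex operators are
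\begin{equation}
\tilde G\propto\sum_a\tilde\psi^a\bar\partial X^a,\qquad
V_P=e^{iP\cdot X},\qquad (h,\tilde h)=(p_L^2/2,\ p_R^2/2).
\end{equation}
Changing $\Pi$ is an exactly marginal deformation \cite{Narain}, and the space of polarizations is connected. For $d=1$ we specify $\Pi$ by a unit timelike vector. For $d=0$ we write $\cU(L)$; for example, $\cU(\Z)$ is a pair of left-moving Majorana fermions. A {\it root} means a vector of norm 2.

We will use two standard facts on a symmetry $g$ of order two which preserves $\tilde G$ \cite{anomaly}. It can be gauged if and only if the spins in the $g$-twisted NS sector lie in $\frac12\Z$; we then call $g$ anomaly-free. In that case there are two orbifolds, which retain opposite halves of the twisted sector. They differ by $g\to g(-1)^{F_s}$, where $F_s$ is the spacetime fermion number. Unless stated otherwise, a quotient by $g$ means either of them.

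The simplest example is a shift $g=e^{2\pi i\delta\cdot P}$ with $2\delta\in L$ and $\delta\notin L$. The twisted charges are $L+\delta$, so $g$ is anomaly-free if and only if $\delta^2\in\Z$. The orbifold is $\cN(L',\Pi)$, where
\begin{equation}
L'=L_0\cup(L_0+\delta'),\qquad L_0=\{P\in L\mid \delta\cdot P\in\Z\},
\label{shift}
\end{equation}
and $L_0+\delta'$ is one of the two cosets of $L_0$ in $L+\delta$. For both choices we have $\delta'^2\in\Z$, $\delta'\cdot L_0\subset\Z$ and $2\delta'\in L_0$. Hence $L'$ is integral. It contains $L_0$ with index two, as $L$ does, so it is unimodular.

The periodic circle is described by the even lattice $\II_{1,1}$, with basis $k,k'$. Apply (\ref{shift}) to the half-shift $\delta=k/2$. The choice $\delta'=k/2$ gives $\II_{1,1}$ again. The choice $\delta'=k/2+k'$ is the antiperiodic circle, and it gives the odd lattice $\I_{1,1}$, with basis $f,\tilde f$. Our conventions are
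\begin{equation}
k^2=k'^2=0,\quad k\cdot k'=1,\qquad f^2=1,\quad\tilde f^2=-1,\quad f\cdot\tilde f=0 .
\end{equation}

Every indefinite odd unimodular lattice is isomorphic to the diagonal lattice $\I_{n,d}$ of the same signature \cite{Serre}. For the even lattice $\Lambda$ of either supersymmetric theory, therefore,
\begin{equation}
\Lambda\oplus\I_{1,1}\cong\I_{17,1}.
\end{equation}
The radius and the sixteen Wilson lines are global coordinates on the space of polarizations. So {\it every theory $\cN(\I_{17,1},\Pi)$ is a critical Melvin background of both supersymmetric theories.} This family is the branch ${\cal A}_{\rm I}$.

The six non-supersymmetric theories of rank 16 are $\cU(\Lambda')$ with $\Lambda'$ odd \cite{chiral}. Both $\Lambda'\oplus\II_{1,1}$ and $\Lambda'\oplus\I_{1,1}$ are isomorphic to $\I_{17,1}$, so their circle compactifications belong to ${\cal A}_{\rm I}$ \cite{GV}. The rank is 17 everywhere on this branch. To reach the $E_8$ string we must leave it.

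\section{Duality between Shift and Reflection}

From now on $L$ has signature $(n,1)$, unless we say otherwise. A {\it lift} of an isometry $\sigma$ of $L$ is a symmetry which acts as $\sigma$ on the currents $\partial X,\bar\partial X$ and on $\tilde\psi$, and as
\begin{equation}
V_P\to\epsilon(P)V_{\sigma P}.
\end{equation}
The conditions on the phases $\epsilon(P)$ involve only the lattice cocycle, and not the polarization. A lift is therefore a symmetry of $\cN(L,v)$ for all $v$ with $\sigma v=\pm v$.

Along a connected family of such $v$, the spins in the twisted sector do not change. So an anomaly-free lift $g$ of order two gives a continuous family of orbifolds $\cN(L,v)/g$, which is the usual moduli space of an asymmetric orbifold \cite{NSV}. The operator which changes $v$ is $g$-invariant, and it remains exactly marginal in the orbifold.

Suppose that $e\in L$ has $e^2=-1$. Then $L=L_e\oplus\Z e$, where $L_e$ is positive definite and unimodular. At the polarization $v=e$, the operators $V_{\pm e}$ have weights $(0,\frac12)$ and are free fermions. Put $V_{\pm e}=(\tilde\psi^1\pm i\tilde\psi^2)/\sqrt2$ and $\tilde\psi^3=\tilde\psi$. Then
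\begin{equation}
\cN(L,e)=\cU(L_e)\otimes\tilde F,\qquad
\bar\partial X\propto\tilde\psi^1\tilde\psi^2,\qquad
\tilde G\propto\tilde\psi^1\tilde\psi^2\tilde\psi^3 ,
\label{factor}
\end{equation}
where $\tilde F$ is the theory of the three fermions. The symmetries of $\tilde F$ which preserve $\tilde G$ form $SO(3)$. Consider two of them,
\begin{equation}
r_s={\rm diag}(-1,-1,1),\qquad r_r={\rm diag}(1,-1,-1).
\end{equation}
The first is the shift by $e/2$. The second exchanges $V_e$ with $V_{-e}$ and reverses $\bar\partial X$ and $\tilde\psi$, so it lifts $e\to-e$. All rotations by $\pi$ are conjugate in $SO(3)$. For any involution $g_L$ of $\cU(L_e)$ such that $g_L\otimes r_s$ is anomaly-free, we thus have
\begin{equation}
\cN(L,e)/(g_L\otimes r_s)\ \cong\ \cN(L,e)/(g_L\otimes r_r).
\label{conjR}
\end{equation}
This is an isomorphism of superconformal theories, since the conjugating rotation preserves $\tilde G$.

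We also need the left-moving counterpart. {\it If $g_L$ lifts a product of reflections in roots of $L_e$, then it is conjugate to a shift $e^{2\pi i\delta_L\cdot P}$.}

To see this, let $G$ be the compact connected group generated by the zero modes of the weight one currents of $\cU(L_e)$. The shifts form a maximal torus of $G$, since the only neutral currents are the $\partial X$. Each root $\alpha$ defines an $SU(2)$ subgroup of $G$, whose Weyl element lifts the reflection $s_\alpha$. After dividing $g_L$ by these Weyl elements we obtain a lift of the identity. Such a lift multiplies $V_P$ by a character of $L_e$, so it is a shift. Hence $g_L\in G$, and every element of $G$ is conjugate to an element of the maximal torus.

\section{Heterotic theories with reduced rank}

\subsection{Deformation which changes the rank}

Let $g$ be an anomaly-free lift of order two of an involution $\sigma$ of $L$. Suppose that
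\begin{equation}
M=\{P\in L\mid\sigma P=-P\}
\end{equation}
has rank $m\geq1$, and that the following conditions hold.
\begin{itemize}
\item[(a)] There is $e\in L$ with $e^2=-1$, $\sigma e=e$ and $gV_e=-V_e$.
\item[(b)] The lattice $M\oplus\Z e$ contains a vector $e'$ with $e'^2=-1$, and $m$ mutually orthogonal roots $\alpha_1,\dots,\alpha_m$ which are orthogonal to $e'$.
\end{itemize}
{\it Then, for every $\sigma$-invariant polarization $v$, both orbifolds $\cN(L,v)/g$ are connected to the theories $\cN(\I_{n,1},\Pi)$.}

We prove this by constructing three arcs.

\vspace{2mm}
{\it First arc.} The lattice $M$ is orthogonal to $e$, so it is positive definite. The invariant polarizations are then the timelike lines in the $+1$ eigenspace of $\sigma$, and they form a hyperbolic space. We move $v$ to $e$ along a geodesic. At $v=e$, condition (a) says that $g=g_L\otimes r_s$. By (\ref{conjR}) we may replace $g$ with
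\begin{equation}
g'=g_L\otimes r_r .
\end{equation}
This is an anomaly-free lift of the involution $\sigma'$ which agrees with $\sigma$ on $L_e$ and sends $e$ to $-e$. The $-1$ eigenspace of $\sigma'$ is $(M\oplus\Z e)\otimes\R$.

\vspace{2mm}
{\it Second arc.} Choose the sign of $e'$ so that $e\cdot e'<0$. There are a unit vector $u\in M\otimes\R$ and $t_*\geq0$ such that
\begin{equation}
e(t)=e\cosh t+u\sinh t,\qquad e(t_*)=e' .
\label{arc}
\end{equation}
Since $\sigma'e(t)=-e(t)$, we obtain a family of orbifolds $\cN(L,e(t))/g'$ for $0\leq t\leq t_*$. The marginal operator is a product of a left-moving and a right-moving current, both odd under $g'$. Neither current survives in the orbifold, so this deformation is not a Wilson line.

At $t=t_*$ the theory factorizes again as in (\ref{factor}), now with $L_{e'}$ in place of $L_e$. Write $g'=g'_L\otimes r$. The rotation $r$ has order two and reverses $\tilde\psi$, so it is conjugate to $r_s$. By (b), the $m+1$ vectors $e',\alpha_1,\dots,\alpha_m$ are an orthogonal basis of the $-1$ eigenspace of $\sigma'$. Therefore
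\begin{equation}
\sigma'|_{L_{e'}}=s_{\alpha_1}\cdots s_{\alpha_m},
\end{equation}
and $g'_L$ is conjugate to a shift by section 3. Altogether $g'$ is conjugate to the anomaly-free shift with $\delta=\delta_L+e'/2$. By (\ref{shift}), the orbifold at $t=t_*$ is a lattice theory $\cN(L',e')$ with $L'$ unimodular of signature $(n,1)$.

\vspace{2mm}
{\it Third arc.} It remains to check that $L'$ is odd. The symmetry $g'_L$ reverses the current $\alpha_1\cdot\partial X$, so the conjugate shift also reverses some current. A shift fixes all $\partial X$, so there is a root $\beta\in L_{e'}$ with $\delta_L\cdot\beta\in\frac12+\Z$. Then $\beta+e'$ belongs to $L_0\subset L'$ and has norm 1. Hence $L'\cong\I_{n,1}$, and a geodesic takes us to any polarization of $\I_{n,1}$.

\vspace{2mm}
The choice between the two orbifolds is carried along the path by continuity, and the last step holds for both choices. All three arcs have finite length. This proves the criterion.

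\subsection{Coincidence with the Melvin background}

We apply the criterion to the following theories:

\vspace{1mm}
(i) the $E_8$ string on a periodic circle,

(ii) the $E_8$ string on an antiperiodic circle,

(iii) the CHL strings on an antiperiodic circle.
\vspace{1mm}

We first write the $E_8$ string as an orbifold of a lattice theory. Its internal theory is a free Majorana fermion $\chi^4$ times a chiral theory ${\cal V}$ with $c=31/2$. By the classification in \cite{chiral}, ${\cal V}$ is the only unitary chiral fermionic theory with $c=31/2$ which has no state of weight $\frac12$.

Consider the odd unimodular lattice
\begin{equation}
K=\{(x,y)\in E_7^*\oplus E_7^*\mid x-y\in E_7\},
\end{equation}
which has no vector of norm 1. We have $\cU(K)=H_0\otimes H_0\oplus H_1\otimes H_1$, where $H_0$ and $H_1$ are the two modules of $E_7$ at level one. Let $\hat\theta$ act as the exchange of the tensor factors on $H_0\otimes H_0$, and as minus the exchange on $H_1\otimes H_1$. Add three Majorana fermions $\chi^1,\chi^2,\chi^3$, and let $g$ act as $\hat\theta$ together with $\chi^i\to-\chi^i$.

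In the appendix we show that $g$ is an anomaly-free symmetry of order two, and that its twisted sector starts at weight 1. The only untwisted states of weight $\frac12$ are the $\chi^i$, which are projected out. Therefore
\begin{equation}
{\cal V}=\left(\cU(K)\otimes\chi^1\chi^2\chi^3\right)/g .
\end{equation}
Orbifold relations of this kind among the ten-dimensional theories are well known \cite{nonhet,chiral}.

Now bosonize the four fermions as $V_a=(\chi^1+i\chi^2)/\sqrt2$ and $V_b=(\chi^4+i\chi^3)/\sqrt2$, with $a^2=b^2=1$. The $E_8$ string on a circle becomes $\cN(L,v)/g$, where
\begin{equation}
L=K\oplus\Z a\oplus\Z b\oplus\Gamma,\qquad\Gamma=\II_{1,1}\ \mbox{ or }\ \I_{1,1}.
\end{equation}
The symmetry $g$ acts trivially on the circle, and $gV_a=-V_a$, $gV_b=V_{-b}$. It lifts the involution $\sigma$ which exchanges the two entries of $K$, reverses $b$, and fixes $a$ and $\Gamma$. The invariant polarizations describe the radius and the eight Wilson lines of $E_8$. We have
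\begin{equation}
M=\{(x,-x)\mid x\in E_7^*\}\oplus\Z b,\qquad m=8 .
\end{equation}

\vspace{4mm}
\noindent(i) $E_8$ string on a periodic circle
\vspace{2mm}

Here $\Gamma=\II_{1,1}$. The vector
\begin{equation}
e=a+k-k'
\end{equation}
is $\sigma$-invariant and has norm $-1$. Since $gV_a=-V_a$, it satisfies (a).

To check (b), write $[x;s;l]=(x,-x)+sb+le$. The inner product is $2x\cdot x'+ss'-ll'$. Realize $E_7$ as the vectors in $\Z^8\cup(\Z+\frac12)^8$ whose coordinates sum to zero. Let $\varepsilon_i$ be the standard basis of $\R^8$ and $\Sigma=\sum_i\varepsilon_i$. Put
\begin{equation}
\rho=2\varepsilon_1-\tfrac14\Sigma,\qquad
x_j=\varepsilon_1+\varepsilon_j-\tfrac14\Sigma\quad(j=2,\dots,8).
\end{equation}
Their products with $y\in E_7$ are the integers $2y_1$ and $y_1+y_j$, so they belong to $E_7^*$. They satisfy
\begin{equation}
2\rho^2=7,\qquad 2\rho\cdot x_j=3,\qquad 2x_j^2=3,\qquad 2x_i\cdot x_j=1\quad(i\neq j).
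\end{equation}
Now take
\begin{equation}
e'=[\rho;1;3],\qquad\alpha_1=[\rho;2;3],\qquad\alpha_j=[x_j;0;1]\quad(j=2,\dots,8).
\label{solE7}
\end{equation}
The inner products are
\begin{equation}
\begin{array}{lll}
e'^2=7+1-9=-1, & \alpha_1^2=7+4-9=2, & \alpha_j^2=3-1=2,\\
e'\cdot\alpha_1=7+2-9=0,\ \ & e'\cdot\alpha_j=\alpha_1\cdot\alpha_j=3-3=0,\ \ & \alpha_i\cdot\alpha_j=1-1=0,
\end{array}
\end{equation}
for distinct $i,j\geq2$. So (b) holds, with $\cosh t_*=3$. The branch ${\cal B}_{\rm III}$ is connected to ${\cal A}_{\rm I}$.

\vspace{4mm}
\noindent(ii) $E_8$ string on an antiperiodic circle
\vspace{2mm}

Here $\Gamma=\I_{1,1}$. We take
\begin{equation}
e=(x_2,x_2)+2\tilde f,\qquad e^2=3-4=-1 .
\end{equation}
This vector is $\sigma$-invariant. The state with charge $(x_2,x_2)$ is the tensor square of a state in $H_1$, so $\hat\theta$ acts on it as $-1$. Hence (a) holds.

The lattice $M\oplus\Z e$ has the same inner product as in (i), so (\ref{solE7}) solves (b) again. The branch ${\cal B}_{\rm IIa}$ is connected to ${\cal A}_{\rm I}$. Together with section 2, this proves (A).

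\vspace{4mm}
\noindent(iii) CHL strings on an antiperiodic circle
\vspace{2mm}

Start with the lattice $E_8\oplus E_8\oplus\II_{1,1}\oplus\I_{1,1}$ of signature $(18,2)$. Let $g$ be the exchange of the two $E_8$ theories times the half-shift $(-1)^{k\cdot P}$. It is anomaly-free (see the appendix). Its two orbifolds are the CHL string and its non-supersymmetric version \cite{CHL,Nakajima}, each multiplied by an antiperiodic circle.

The vectors
\begin{equation}
a_1=k'+f,\qquad a_2=f-k,\qquad e=k-k'-f,\qquad\tilde f
\end{equation}
are an orthogonal basis of $\II_{1,1}\oplus\I_{1,1}$, with norms $1,1,-1,-1$. Their products with $k$ are $1,0,-1,0$. By changing the moduli of the two-torus, we move the polarization to the plane spanned by $e$ and $\tilde f$. The theory becomes
\begin{equation}
\left(\cN(L,e)/g\right)\otimes\cN(\Z\tilde f),\qquad
L=E_8\oplus E_8\oplus\Z a_1\oplus\Z a_2\oplus\Z e .
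\end{equation}
We keep the second factor fixed. Since $k\cdot e=-1$, we have $gV_e=-V_e$.

On the four Majorana fermions of $\Z a_1\oplus\Z a_2$, the symmetry $g$ acts as ${\rm diag}(-1,-1,1,1)$. We conjugate it in $SO(4)$ to ${\rm diag}(1,-1,1,-1)$. It then lifts the involution which exchanges the two $E_8$ lattices, reverses $a_1$ and $a_2$, and fixes $e$. So (a) holds, and
\begin{equation}
M=\{(x,-x)\mid x\in E_8\}\oplus\Z a_1\oplus\Z a_2,\qquad m=10 .
\end{equation}

Write $[x;s_1,s_2;l]=(x,-x)+s_1a_1+s_2a_2+le$. Realize $E_8$ as the vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and put
\begin{equation}
\omega=2\varepsilon_1+\tfrac12\Sigma,\qquad y_1=\tfrac12\Sigma,\qquad
y_j=\varepsilon_1+\varepsilon_j\quad(j=2,\dots,8).
\end{equation}
Then $\omega^2=8$, $\omega\cdot y_i=3$, $y_i^2=2$, and $y_i\cdot y_j=1$ for $i\neq j$. Take
\begin{equation}
\begin{array}{ll}
e'=[\omega;2,2;5], & \alpha_i=[y_i;1,1;2]\quad(i=1,\dots,8),\\
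\alpha_9=[\omega;1,1;4],\qquad & \alpha_{10}=[0;1,-1;0].
\end{array}
\end{equation}
The root $\alpha_{10}$ is orthogonal to all the other vectors. For distinct $i,j\leq8$, the remaining products are
\begin{equation}
\begin{array}{ll}
e'^2=16+8-25=-1, & e'\cdot\alpha_i=6+4-10=0,\\
\alpha_i^2=4+2-4=2, & e'\cdot\alpha_9=16+4-20=0,\\
\alpha_9^2=16+2-16=2,\qquad & \alpha_i\cdot\alpha_j=2+2-4=0,\\
 & \alpha_i\cdot\alpha_9=6+2-8=0 .
\end{array}
\end{equation}
So (b) holds, with $\cosh t_*=5$.

The full theory is therefore connected to the lattice theory of $\I_{18,1}\oplus\Z\tilde f\cong\I_{18,2}$. This lattice is also $\I_{17,1}\oplus\II_{1,1}$, which describes ${\cal A}_{\rm I}$ on a circle. This proves (B).

Adding the Melvin deformation (\ref{Melvin}) at both ends, we obtain the following chain in eight dimensions:
\begin{equation}
\mbox{CHL on }S^1\ \stackrel{q}{\longleftrightarrow}\ {\cal B}_{\rm I}\ \longleftrightarrow\
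{\cal A}_{\rm I}\mbox{ on }S^1\ \stackrel{q}{\longleftrightarrow}\ E_8\times E_8\mbox{ on }T^2 .
\end{equation}
Both ends are supersymmetric, and all radii stay finite along the way.

\subsection{Partition function along the deformation}

The proof above identifies the theories at the junctions, and hence their partition functions. As a check, we look at case (i) explicitly.

Let $Q=e^{2\pi i\tau}$, and let $\xi_0,\xi_1$ be the characters of $H_0,H_1$. Put $Z^0_0=\vartheta_3/\eta$, $Z^0_1=\vartheta_4/\eta$ and $Z^1_0=\vartheta_2/\eta$. At $t=0$ we have
\begin{equation}
L_e=K\oplus\Z b\oplus\Z(a+k)\oplus\Z(a-k'),
\end{equation}
and $g_L$ reverses five of the six left-moving free fermions. The trace with $g'$ inserted receives contributions only from charges with $\sigma'P=P$. These are orthogonal to $e(t)$, so that trace is independent of $t$. The trace over the NS sector of the orbifold is therefore
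\begin{eqnarray}
Z_t&=&\frac{(\bar Z^0_0)^{1/2}}{2\eta^{17}\bar\eta}\sum_{P\in L}Q^{P^2/2}\,|Q|^{(P\cdot e(t))^2}
+\frac12|Z^0_0|\,|Z^0_1|^2(Z^0_1)^{3/2}\left(\xi_0(2\tau)-\xi_1(2\tau)\right)\nonumber\\
&&+\frac1{\sqrt2}|Z^0_0|\,|Z^1_0|^2(Z^1_0)^{3/2}\,\xi_1(\tau/2).
\label{Zt}
\end{eqnarray}
The twisted trace with $g'$ inserted vanishes because of fermion zero modes.

The twisted states have $\tilde h\geq\frac18$, so they give no left-moving currents. At $t=0$ the left-moving gauge algebra is thus $E_7\times SO(5)$, of rank 9.

At $t=t_*$ we have $L_{e'}=L''\oplus\Z(a+k)\oplus\Z(a-k')$, with $L''$ unimodular of rank 15. We claim that $L''$ has no vector of norm 1. Such a vector could be written as $w+le$, with $w\in K\oplus\Z b$ and $l\geq0$. It would satisfy $w^2=1+l^2$ and $w\cdot w_0=3l$, where $w_0=(\rho,-\rho)+b$ has norm 8. The Cauchy--Schwarz inequality gives $l\leq2$, and each value is excluded:
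\begin{itemize}
\item For $l=0$ we have $w=\pm b$, which is not orthogonal to $w_0$.
\item For $l=1$ the vector $w$ is a root of $K$, so $w\cdot w_0\leq2$.
\item For $l=2$ we get $(w-w_0)^2=1$. Then $w=w_0\pm b$, whose norm is not 5.
\end{itemize}
Hence $L''$ is the lattice $A_{15}^+$ \cite{CS}.

The $t$-independence of the trace now gives
\begin{eqnarray}
{\rm Tr}_{\cU(A_{15}^+)}\,g'_L\,Q^{L_0}
&=&Q^{15/24}(Z^0_0Z^0_1)^{1/2}\left(\xi_0(2\tau)-\xi_1(2\tau)\right)\nonumber\\
&=&1-Q-56\,Q^{3/2}+\cdots .
\end{eqnarray}
According to section 4.1, $g'_L$ must be inner. An inner involution of $SU(16)$ with blocks of sizes $p$ and $16-p$ has trace $(2p-16)^2-1$ on the currents. This equals $-1$ exactly for $p=8$.

The states of weight $\frac32$ form $\wedge^4{\bf 16}$ and its conjugate. For $p=8$ the trace on each is, up to a common sign, the coefficient of $z^4$ in $(1-z^2)^8$, namely 28. This agrees with the coefficient $-56$. The left-moving gauge algebra at $t=t_*$ is $SU(8)^2\times U(1)\times SO(4)$, which has rank 17, as it should on ${\cal A}_{\rm I}$.

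\section{Discussions}

We have shown that every non-supersymmetric heterotic theory in ten dimensions, once put on a circle, is an exactly marginal deformation of a supersymmetric theory on the critical Melvin background. This completes the picture of \cite{S1,S2}. For the $E_8$ string the deformation passes through an asymmetric orbifold, along which an outer automorphism turns into an inner one. No discrete holonomy has to be inserted by hand.

These are statements at string tree level. The paths pass through tachyonic backgrounds, which is unavoidable for the $E_8$ string, and loop effects will in general lift the moduli. The deformations in (A) and (B) preserve the full Poincar\'e symmetry in nine and eight dimensions, and the internal theory stays compact and unitary. The change of $q$, which is needed only to reach a supersymmetric vacuum, is of a different kind. It modifies the non-compact directions and is not normalizable.

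We have not connected ${\cal B}_{\rm IIb}$ to ${\cal A}_{\rm I}$ in nine dimensions. In its CHL presentation the lattice is even, so condition (a) cannot be met. There is probably a real obstruction. It is argued in \cite{TMF} that the antiperiodic circle with the exchange holonomy represents a nontrivial deformation class of $(0,1)$ theories. On the other hand, ${\cal A}_{\rm I}$ contains theories with a free left-moving fermion, whose class is trivial. If that argument is accepted, the extra circle in (B) is necessary for ${\cal B}_{\rm IIb}$. Our results make no claim about the new family and the isolated theories found in \cite{Hamada}.

It would be interesting to treat the CHL models of higher order in the same way. The Weyl group of $SO(3)$ has order two, so a holonomy of order three would require a different mechanism.

\appendix

\section{Modular property of twisted partition functions}

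We first check that $\hat\theta$ is a symmetry of $\cU(K)$. The exchange $(x,y)\to(y,x)$ is an isometry of $K$, so it has lifts. Multiplying by a shift, we can choose a lift which is the exchange of the factors on $H_0\otimes H_0$. By Schur's lemma it is $\lambda$ times the exchange on $H_1\otimes H_1$, for some number $\lambda$.

The two-point function on the lowest states $({\bf 56},{\bf 56})$ is the tensor square of the symplectic form of $E_7$, which the exchange preserves. Hence $\lambda^2=1$. Multiplication by the fermion parity reverses the sign of $\lambda$, so both signs occur. The symmetry $\hat\theta$ is the one with $\lambda=-1$, and it has order two.

The trace of $g$ over the NS sector of $\cU(K)\otimes\chi^1\chi^2\chi^3$ is
\begin{equation}
\left(\xi_0(2\tau)-\xi_1(2\tau)\right)Z^0_1(\tau)^{3/2}.
\end{equation}
The functions here have the modular properties
\begin{equation}
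\xi_0(-1/\tau)=\frac{\xi_0(\tau)+\xi_1(\tau)}{\sqrt2},\quad
\xi_1(-1/\tau)=\frac{\xi_0(\tau)-\xi_1(\tau)}{\sqrt2},\quad
Z^0_1(-1/\tau)=Z^1_0(\tau).
\end{equation}
Also $\xi_1=56\,Q^{11/24}(1+\cdots)$ and $Z^1_0=2\,Q^{1/12}(1+\cdots)$, with integer powers of $Q$ in the brackets. The twisted sector therefore has the partition function
\begin{equation}
\sqrt2\,\xi_1(\tau/2)\,Z^1_0(\tau)^{3/2}=Q^{-31/48}\left(224\,Q+O(Q^{3/2})\right).
\end{equation}
All its weights lie in $1+\frac12\Z_{\geq0}$. So $g$ is anomaly-free, and there is no twisted state of weight $\frac12$.

Half of the 224 lowest states survive the projection. With the invariant currents of $E_7\times SO(3)$ they give $112+133+3=248$ currents, as required for $E_8$.

For the CHL string, let $\xi$ be the character of $\cU(E_8)$, which is invariant under $\tau\to-1/\tau$. The trace of the exchange is $\xi(2\tau)$. The twisted sector has the partition function
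\begin{equation}
\xi(\tau/2)=Q^{-16/24}\left(Q^{1/2}+248\,Q+\cdots\right),
\end{equation}
with weights in $\frac12\Z$. The half-shift has $\delta^2=0$, so it also contributes spins in $\frac12\Z$. Their product is anomaly-free.

\begin{thebibliography}{99}

\bibitem{nonhet}
L.~Dixon and J.~Harvey, Nucl. Phys. B274 (1986) 93;
L.~Alvarez-Gaum\'e, P.~Ginsparg, G.~Moore and C.~Vafa, Phys. Lett. B171 (1986) 155;
H.~Kawai, D.~Lewellen and S.-H.~H.~Tye, Phys. Rev. D34 (1986) 3794.

\bibitem{chiral}
P.~Boyle Smith, Y.-H.~Lin, Y.~Tachikawa and Y.~Zheng, {\it Classification of chiral fermionic CFTs of central charge $\leq16$}, arXiv:2303.16917, Table 1;
G.~H\"ohn and S.~M\"oller, arXiv:2303.17190;
B.~Rayhaun, arXiv:2303.16921.

\bibitem{GV}
P.~Ginsparg and C.~Vafa, Nucl. Phys. B289 (1987) 414;
H.~Itoyama and T.~Taylor, Phys. Lett. B186 (1987) 129.

\bibitem{FGPS}
B.~Fraiman, M.~Gra\~na, H.~Parra De Freitas and S.~Sethi, {\it Non-supersymmetric heterotic strings on a circle}, arXiv:2307.13745.

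\bibitem{S1}
T.~Suyama, {\it Closed string tachyons in non-supersymmetric heterotic theories}, hep-th/0106079.

\bibitem{S2}
T.~Suyama, {\it Melvin background in heterotic theories}, hep-th/0107116.

\bibitem{Nakajima}
S.~Nakajima, {\it New non-supersymmetric heterotic string theory with reduced rank and exponential suppression of the cosmological constant}, arXiv:2303.04489.

\bibitem{PdF}
H.~Parra De Freitas, {\it Non-supersymmetric heterotic strings and chiral CFTs}, arXiv:2402.15562.

\bibitem{CHL}
S.~Chaudhuri, G.~Hockney and J.~Lykken, hep-th/9505054;
S.~Chaudhuri and J.~Polchinski, {\it Moduli space of CHL strings}, hep-th/9506048.

\bibitem{Hamada}
Y.~Hamada, {\it A new family and islands of 9d non-supersymmetric heterotic strings}, arXiv:2612.08404.

\bibitem{LSMT}
W.~Lerche, C.~Schweigert, R.~Minasian and S.~Theisen, {\it A note on the geometry of CHL heterotic strings}, hep-th/9711104.

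\bibitem{c1}
P.~Ginsparg, Nucl. Phys. B295 (1988) 153;
R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, Commun. Math. Phys. 115 (1988) 649.

\bibitem{DGH}
L.~Dixon, P.~Ginsparg and J.~Harvey, Nucl. Phys. B306 (1988) 470.

\bibitem{RT}
J.~Russo and A.~Tseytlin, hep-th/9506071; hep-th/9508068.

\bibitem{Narain}
K.~Narain, Phys. Lett. B169 (1986) 41;
K.~Narain, M.~Sarmadi and E.~Witten, Nucl. Phys. B279 (1987) 369.

\bibitem{anomaly}
D.~Delmastro, D.~Gaiotto and J.~Gomis, arXiv:2101.02218;
A.~Grigoletto and P.~Putrov, arXiv:2106.16247.

\bibitem{Serre}
J.-P.~Serre, {\it A Course in Arithmetic}, Springer, chapter V.

\bibitem{NSV}
K.~Narain, M.~Sarmadi and C.~Vafa, Nucl. Phys. B288 (1987) 551.

\bibitem{CS}
J.~Conway and N.~Sloane, {\it Sphere Packings, Lattices and Groups}, Springer, chapter 16.

\bibitem{TMF}
J.~Kaidi, K.~Ohmori, Y.~Tachikawa and K.~Yonekura, {\it On non-supersymmetric heterotic branes}, arXiv:2411.04344;
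V.~Saxena, arXiv:2405.19409.

\end{thebibliography}

\end{document}
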